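\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Real}{{\rm Re}\,}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Structural stability of fast shock waves\\ in 3D magnetohydrodynamics:\\ a sharp threshold for the plasma beta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We investigate the three-dimensional stability of fast magnetohydrodynamic shock waves of arbitrary strength and obliquity in a polytropic gas with $1<\gamma\le 5/3$. We prove that all fast shocks entering a given plasma are uniformly stable if and only if the plasma beta is at least an explicit number $\beta_*(\gamma)$. For a monatomic gas $\beta_*=3(17+\sqrt{305})/10\approx 10.34$. Above this threshold, known theorems give the structural stability of curved shock fronts. We also prove that a fast shock is never violently unstable if its Alfv\'en Mach number is at least $\sqrt3$ times its compression ratio. For $\gamma=5/3$ this covers all shocks with Alfv\'en Mach number at least $7$ and all plasmas with beta at least $4.8$. For strong shocks we find the boundary between uniform and neutral stability for every inclination of the field. The proofs use no numerical computation. They rest on a closed formula for the Lopatinski determinant and on counting its zeros along real lines in the space of slowness vectors.
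\end{abstract}

\section{Introduction}\label{s1}

An inviscid, perfectly conducting polytropic gas obeys the equations of ideal magnetohydrodynamics (MHD)
\begin{equation}\label{mhd}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho v)=0,\\[2pt]
\partial_t(\rho v)+\dv(\rho v\otimes v-H\otimes H)+\nabla\big(p+\frac12|H|^2\big)=0,\\[2pt]
\partial_tH-{\rm curl}\,(v\times H)=0,\\[2pt]
\partial_t\mathcal E+\dv\big((\mathcal E+p+\frac12|H|^2)v-(v\cdot H)H\big)=0,
\end{array}\right.
\end{equation}
together with the constraint $\dv H=0$. Here $x\in\mathbb R^3$, and $\rho>0$, $v$, $H$, $p>0$ are the density, velocity, magnetic field and pressure. The total energy is $\mathcal E=p/(\gamma-1)+\frac12\rho|v|^2+\frac12|H|^2$. Throughout the paper $1<\gamma\le5/3$. Let $\U=(\rho,\rho v,H,\mathcal E)$, and let $F_j(\U)$ be the fluxes in \eqref{mhd}. Following Godunov \cite{God}, we use the constraint to write \eqref{mhd} as
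\begin{equation}\label{sym}
\partial_t\U+\sum_{j=1}^3\partial_jF_j(\U)+E(\U)\,\dv H=0,\qquad E=(0,H,v,v\cdot H).
\end{equation}
In terms of $p$, $v$, $H$ and the entropy, this system is symmetric hyperbolic.

Our purpose is to decide when the fast shock waves of \eqref{mhd} are stable. A planar shock is \emph{violently unstable} if its Lopatinski determinant has a zero corresponding to exponential growth. It is \emph{uniformly stable} if it satisfies the uniform Lopatinski condition \cite{Kreiss,M1}, and \emph{neutrally stable} in the remaining case. Majda \cite{M1,M2} showed that, under a block structure condition, uniform stability yields \emph{structural stability}, that is, the local-in-time existence and uniqueness of curved shock fronts. The block structure condition fails in MHD. M\'etivier and Zumbrun \cite{MZ} overcame this for isentropic flows, and Kwon \cite{Kwon} extended their result to \eqref{mhd}. What remains is to find out which shocks satisfy the Lopatinski conditions.

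This question goes back to Gardner and Kruskal \cite{GK}. They excluded growing modes for fast shocks whose field is parallel or perpendicular to the normal. Neutrally stable parallel shocks, which emit waves spontaneously, were studied by Pimenov \cite{Pim} and by Blokhin and Trakhinin \cite{BTejm}. For perpendicular shocks see also \cite{CR}. For oblique fields, uniform stability is known for weak shocks \cite{Met90} and in the limit of a weak magnetic field \cite{BT94,BThand,MZ,Kwon}. The other results on oblique shocks that we know are numerical. They include those of Lessen and Deshpande \cite{LD}, those of Lubchich and Pudovkin \cite{LP}, and Trakhinin's complete analysis of the two-dimensional case \cite{Tcmp}.

The weak-field theorems perturb a fixed gas dynamical shock. Such a shock approaches the boundary of uniform stability as its Mach number tends to infinity. These theorems therefore do not say whether there is any magnetized plasma in which \emph{all} fast shocks are stable. They also leave open whether strong oblique shocks can have growing modes.

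We answer both questions in three dimensions. Let the superscript ``$-$'' refer to the plasma ahead of the shock, and put
\begin{equation}\label{const}
\begin{gathered}
K=\frac{\gamma p^-}{|H^-|^2},\qquad R_\infty=\frac{\gamma+1}{\gamma-1},\qquad A=\frac{\gamma^2+1}{(\gamma-1)^2},\\
K_*=\frac{A+\sqrt{A^2+R_\infty}}2 .
\end{gathered}
\end{equation}
Thus $K$ is the squared ratio of the sound speed to the Alfv\'en speed, and the plasma beta is $\beta=2K/\gamma$. Our main result (Theorem \ref{t3}) is that \emph{all fast shocks entering the plasma, of every strength and direction, are uniformly stable if and only if $K\ge K_*$.} We also prove that there is no violent instability when the Alfv\'en Mach number is at least $\sqrt3$ times the compression ratio (Theorem \ref{t1}). In particular, sufficiently strong shocks are never violently unstable, whatever the value of $\beta$. Theorem \ref{t2} decides between uniform and neutral stability for them.

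The shock parameters are introduced in Section \ref{s2}. In Section \ref{s3} we compute the Lopatinski determinant. As in \cite{GK,Tcmp}, we work with the single mode that runs into the shock from behind. The determinant turns out to be the pairing of this mode with the relative flux of the two states, a quantity familiar from the relative entropy method \cite{Daf}. The relative flux of the induction equation vanishes, and this leaves a short formula.

In Section \ref{s4} we observe that a growing mode is a non-real zero of a real polynomial of degree at most four. We exclude it by counting real zeros. In Section \ref{s5} uniform stability is reduced to the sign of one function on a part of the real slowness surface, and the threshold $K_*$ is derived. The longer computations are given in the appendices.

The threshold $K_*$ is sharp, but we do not claim that the constants in Theorem \ref{t1} are optimal. We make no assertion about violent instability when both $\beta$ and the Alfv\'en Mach number are small. Nor do we treat the nonlinear problem for neutrally stable shocks.

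\section{The free boundary problem and planar fast shocks}\label{s2}

Let $x_1=\varphi(t,x_2,x_3)$ be the shock front and $N=(1,-\partial_2\varphi,-\partial_3\varphi)$. The gas crosses the front from $x_1<\varphi$ to $x_1>\varphi$, and $[g]=g^+-g^-$. The free boundary problem consists of \eqref{sym} on both sides and the jump conditions
\begin{equation}\label{rh}
-\partial_t\varphi\,[\U]+\sum_{j=1}^3N_j[F_j(\U)]=0,\qquad [H\cdot N]=0 .
\end{equation}
The normal component of the induction part of \eqref{rh} follows from $[H\cdot N]=0$, so there are eight conditions.

Consider a planar front with $N=e_1$. Let $u^\pm$ be the normal velocities relative to the front and $c_f^\pm$ the fast magnetosonic speeds in the direction $e_1$. The shock is \emph{fast} if it is compressive, $R=\rho^+/\rho^->1$, and satisfies the Lax conditions
\begin{equation}\label{lax}
u^->c_f^-,\qquad |H_1|/\sqrt{\rho^+}<u^+<c_f^+ .
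\end{equation}
We assume that $H\ne0$. The Alfv\'en Mach number is $M_A=\sqrt{\rho^-}\,u^-/|H^-|$.

By scaling, a Galilean transformation, a rotation and the symmetry $H\to-H$, we arrange that
\[
\rho^+=1,\quad \gamma p^+=1,\quad v^+=0,\quad H^+=B=(B_1,B_2,0),\quad B_1,B_2\ge0 .
\]
The front is then $x_1=-ut$ with $u=u^+$. We use the notation
\begin{equation}\label{not}
\begin{gathered}
\Gamma=\gamma-1,\quad \delta=R-1,\quad r=1/R,\quad q=|B|^2,\quad m=Ru^2,\\
\alpha=B_1/u,\quad a=1-\alpha^2,\quad b=a+\delta,\quad \kappa=\delta/b,\\
\tau=B_2/b,\quad T=\tau^2/u^2,\quad \psi=bT,\quad \Theta=m\psi .
\end{gathered}
\end{equation}
By \eqref{lax}, $0\le\alpha<1$. Note that $rb=1-r\alpha^2$ and $B_2^2=u^2b\psi=rb\,\Theta$.

The jump conditions for mass, momentum and induction give
\begin{equation}\label{up}
\begin{gathered}
v^-=\delta V,\quad V=(u,-\alpha\tau,0),\qquad H^-=B-\delta\tau e_2=(B_1,a\tau,0),\\
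p^-=\gamma^{-1}-\delta\big(u^2(1-\psi)+\tfrac12\delta\tau^2\big).
\end{gathered}
\end{equation}
Given these, the energy condition is equivalent to the Hugoniot relation \cite{LL}
\[
(Rp^--p^+)/\Gamma+\tfrac12\delta(p^-+p^+)+\tfrac14\delta^3\tau^2=0 .
\]
Substituting $p^-$, we obtain
\begin{equation}\label{H1}
u^{-2}=(1-\psi)R_1+\tfrac12R\delta T,\qquad R_1:=R+\tfrac12\Gamma\delta,
\end{equation}
or, equivalently,
\begin{equation}\label{H2}
1=(m-\Theta)\big(1+\tfrac12\Gamma(1-r)\big)+\tfrac12\kappa\Theta .
\end{equation}
Put $\mu=1-\frac12\Gamma\delta$. Then \eqref{up} and \eqref{H1} give
\begin{equation}\label{pichi}
\varpi:=\frac{\gamma p^-}{u^2}=\mu(1-aT)-\tfrac12\delta T,\qquad
\chi:=\frac{|H^-|^2}{u^2}=\alpha^2+a^2T .
\end{equation}
Hence $K=\varpi/\chi$ and $M_A^2=R/\chi$. We also set
\[
\eps=R\chi=R^2/M_A^2,\qquad h=R/R_\infty=1-2\mu/(\gamma+1).
\]

\begin{lemma}\label{l1}
For every fast shock the following statements hold.
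\begin{itemize}
\item[\rm(i)] $0<\varpi\le\mu$. In particular, $R<R_\infty$.
\item[\rm(ii)] If $\Theta\le\frac12$, then $\psi<1$, $\frac{\gamma+1}{2\gamma}\le m\le1+\Theta-\frac12\kappa\Theta$ and $q\le\alpha^2+\Theta$.
\item[\rm(iii)] If $\eps\le\frac12$, then $T\le\chi$, $\psi\le\eps$ and $\alpha^2+\Theta\le\eps/(1-\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $bT\le1$, then $aT<1$. If $bT>1$, the positivity of \eqref{H1} gives $R(bT-1)<\frac12R\delta T$, and again $aT<1$. Now use \eqref{pichi} and $p^->0$.

(ii) Relation \eqref{H2} gives $0<m-\Theta\le1-\frac12\kappa\Theta$, so $\psi<1$. Dividing \eqref{H2} by $m$, we get $1/m\le1+\frac12\Gamma(1-r)\le2\gamma/(\gamma+1)$. Finally, $q=r(m\alpha^2+b\Theta)\le r\alpha^2+\Theta$.

(iii) We have $T=(\chi-\alpha^2)/a^2\le\chi$, because $\chi(1+a)\le1$. Next,
\[
a(\eps-\alpha^2)-b(\chi-\alpha^2)=\alpha^2\delta(1-\chi)\ge0,
\]
so $\psi\le(\eps-\alpha^2)/a\le\eps$. By \eqref{H2}, $m(1-\psi)\le1$. Therefore $\Theta\le\psi/(1-\psi)\le(\eps-\alpha^2)/(1-\eps)$.
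\end{proof}

\section{The constant coefficients linearized problem and its Lopatinski determinant}\label{s3}

By \eqref{lax}, all characteristics ahead of the shock run into it, so the perturbation there may be set to zero. Let $\dot\U$ and $\dot\varphi$ be the perturbations of $\U^+$ and of the front. Write $E=E(\U^+)$ and $\A_j\dot\U=F_j'(\U^+)\dot\U+E\dot H_j$. In coordinates attached to the front, the linearized problem is
\begin{align}
&\partial_t\dot\U+(\A_1+u)\partial_1\dot\U+\A_2\partial_2\dot\U+\A_3\partial_3\dot\U=0&&\text{for }x_1>0,\label{lin}\\
&(\A_1+u)\dot\U=\partial_t\dot\varphi\,[\U]+\sum_{j=2,3}\partial_j\dot\varphi\,\big([F_j]+E[H_j]\big)&&\text{on }x_1=0 .\label{lbc}
\end{align}
The $H_1$-component of \eqref{lbc} is $u$ times the linearization of $[H\cdot N]=0$. Thus \eqref{lbc} is equivalent to the linearization of \eqref{rh}.

The matrix $\A_1+u$ is invertible and has exactly one negative eigenvalue. Let $\Real s>0$ and $\omega=(\omega_2,\omega_3)\in\mathbb R^2$. By Hersh's lemma \cite{Hersh}, the equation
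\begin{equation}\label{disp0}
\det\big(s+\lambda(\A_1+u)+i\omega_2\A_2+i\omega_3\A_3\big)=0
\end{equation}
has no purely imaginary root $\lambda$ and exactly one root with $\Real\lambda>0$, which is simple. Let $l$ be a corresponding left null vector. The traces of the decaying solutions of the Fourier--Laplace transform of \eqref{lin} form the kernel of $l(\A_1+u)$. Hence the Lopatinski determinant is
\[
\Delta(s,\omega)=l\cdot\Big(s[\U]+i\sum_{j=2,3}\omega_j\big([F_j]+E[H_j]\big)\Big).
\]

\begin{definition}\label{d1}
The shock is \emph{violently unstable} if $\Delta(s,\omega)=0$ for some $(s,\omega)$ with $\Real s>0$. It is \emph{uniformly stable} if there is $c>0$ such that $|\Delta|\ge c\,|l|\,(|s|+|\omega|)$ whenever $\Real s>0$. If neither holds, it is \emph{neutrally stable}.
\end{definition}

We pass to slowness vectors. For a root of \eqref{disp0} with $\Real s\ge0$ and $\Real\lambda>0$, put
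\[
S=s+u\lambda,\qquad k=-(\lambda,i\omega_2,i\omega_3)/S\in\mathbb C^3 .
\]
Let $\D$ be the set of all such $k$, and let $\D_+$ be the subset obtained with $\Real s>0$. The dot product is bilinear, $k'=(k_2,k_3)$, and
\begin{equation}\label{n}
z=B\cdot k,\qquad \Pi=1+q-z^2,\qquad n=\frac{\Pi k-zB}{1-z^2},\qquad \eta=n-k=\frac{qk_\perp}{1-z^2},
\end{equation}
where $k_\perp=k-zB/q$. Note that $B\cdot n=z$.

The determinant in \eqref{disp0} equals $S^8(1-z^2)(1-\Pi\,k\cdot k)$. Since $\Real S\ge u\Real\lambda>B_1\Real\lambda=|\Real(Sz)|$, we have $S\ne0$ and $z^2\ne1$. Thus on $\D$
\begin{equation}\label{disp}
\Pi\,k\cdot k=1,\qquad\text{equivalently}\qquad k\cdot n=1 .
\end{equation}
In the variables $(\dot p,\dot v,\dot H)$ and the entropy, the matrices $\A_j$ are symmetric. The null vector is $(1,n,B-zn,0)$, so we may take
\begin{equation}\label{l}
l\cdot\dot\U=\dot p+n\cdot\dot v+(B-zn)\cdot\dot H .
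\end{equation}

For $0\le\vartheta\le1$ let $P_\vartheta=(-\vartheta/u,0,0)$. The point $P_1$ does not satisfy \eqref{disp}, because $u$ is not a characteristic speed.

\begin{proposition}\label{p1}
With the choice \eqref{l}, $\Delta=r\delta^2S\,D(k)$, where
\begin{equation}\label{D}
\begin{split}
D(k)={}&(V\cdot k)(V\cdot n)-R\tau^2k_2n_2+\tfrac12(1-\Gamma)R\tau^2\\
&-\tfrac12\Gamma|V|^2-\Gamma\big(u^2\,V\cdot k+\alpha\tau^2z\big).
\end{split}
\end{equation}
On the surface \eqref{disp} we have
\begin{equation}\label{DPhi}
\delta\,rb\,D(k)=\Phi(P_1)-\Phi(k),
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(k)=u^2\big(a\,k_1n_1+b\,k'\cdot n'\big)+(1-r)z^2+\Gamma\delta u^2\big(uk_1-r\alpha(1-\psi)z\big).
\end{equation}
\end{proposition}

The proof is given in Appendix \ref{appA}. The next lemma describes the set $\D$.

\begin{lemma}\label{l2}
Let $k\in\D$ and $\vartheta=u\Real\lambda/\Real S\in(0,1]$. Then $k=P_\vartheta+\zeta d$, where $d\in\mathbb R^3$ and $\zeta=i/S$ is not real. With $\eta_\pm=k_\perp/(1\mp z)$, we have
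\begin{equation}\label{flux}
1+|k|^2+\frac q2\Big((1+\alpha\vartheta)|\eta_+|^2+(1-\alpha\vartheta)|\eta_-|^2\Big)=-\frac{2\vartheta}u\,\Real n_1 .
\end{equation}
If $q<1$, then $\D$ is bounded and $z^2\ne1$ on its closure. In this case the shock is uniformly stable if and only if $D\ne0$ on $\overline{\D_+}$.
\end{lemma}

\begin{proof}
The number $u\lambda-\vartheta S$ is purely imaginary, which gives the first assertion. It follows that $\Real(Sk)=P_\vartheta\Real S$ and $\Real(S(1\mp z))=(1\pm\alpha\vartheta)\Real S$.

For $c\in\mathbb C$ and $Y\in\mathbb C^3$ we have the identity
\[
\Real(Sc\,Y\cdot Y)=2\Real(ScY)\cdot\Real Y-\Real(Sc)|Y|^2 .
\]
Since $n=k+\frac q2(\eta_++\eta_-)$, equation \eqref{disp} reads
\[
k\cdot k+\frac q2\sum_\pm(1\mp z)\,\eta_\pm\cdot\eta_\pm=1 .
\]
Multiplying it by $S$ and taking real parts gives \eqref{flux}.

As $\alpha<1$, \eqref{flux} bounds $k$, $\eta_\pm$ and $n$. If $z\to\pm1$ along a sequence in $\D$, then $k_\perp\to0$ and $k\cdot n\to1/q$. This contradicts \eqref{disp} when $q<1$. Finally, $|l|$ is bounded above and below by positive constants. So is $(|s|+|\omega|)/|S|=|1+uk_1|+|k'|$, because $P_1\notin\overline\D$. The last assertion now follows from Proposition \ref{p1}.
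\end{proof}

\section{Absence of violent instability}\label{s4}

In this section we assume that
\begin{equation}\label{hyp}
\alpha^2+\Theta\le\tfrac12 .
\end{equation}
The following inequality is proved in Appendix \ref{appB}.

\begin{lemma}\label{l3}
If \eqref{hyp} holds, then $\Phi(P_1)>0$, and $\Phi(k)>\Phi(P_1)$ for all $k\in\mathbb R^3$ with $z^2=3/4$.
\end{lemma}

Put $\ell_0=1-r\alpha^2(1-\psi)$. Directly from \eqref{Phi},
\begin{equation}\label{PhiP}
\Phi(P_\vartheta)=\vartheta^2\Big(rb+\frac{aB_2^2}{1-\alpha^2\vartheta^2}\Big)-\Gamma\delta u^2\ell_0\,\vartheta .
\end{equation}
This function of $\vartheta\in[0,1]$ is convex and vanishes at $0$. Therefore
\begin{equation}\label{seg}
\Phi(P_\vartheta)\le\vartheta\,\Phi(P_1)<\Phi(P_1)\qquad\text{for }0\le\vartheta<1 .
\end{equation}

\begin{theorem}\label{t1}
Let $1<\gamma\le5/3$, and let a fast shock satisfy \eqref{hyp}. Then $D\ne0$ on $\D$, and the shock is not violently unstable. Condition \eqref{hyp} holds, for every orientation of the field, whenever $M_A\ge\sqrt3\,R$. In particular, it holds if
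\begin{equation}\label{cases}
M_A\ge\sqrt3\,\frac{\gamma+1}{\gamma-1}\qquad\text{or}\qquad K\ge\frac{3(\gamma+1)^2}{8(\gamma-1)} .
\end{equation}
\end{theorem}

\begin{proof}
Let $k=P_\vartheta+(i/S)d\in\D$. If $d=0$, then $\vartheta<1$, and $D(k)>0$ by \eqref{DPhi} and \eqref{seg}. Let $d\ne0$, and consider
\[
G(\zeta)=\big((1-z^2)(\Phi-\Phi(P_1))\big)\big|_{P_\vartheta+\zeta d}.
\]
By \eqref{n} and \eqref{Phi}, $G$ is a polynomial with real coefficients. If $D(k)=0$, it has the non-real zero $i/S$. We show that all its zeros are real.

At $\zeta=0$ we have $z^2=\alpha^2\vartheta^2\le1/2$, and $G(0)\le0$ by \eqref{seg}.

If $B\cdot d=0$, then $z$ is constant on the line, and $G$ is quadratic with leading coefficient $\Pi u^2(ad_1^2+b|d'|^2)>0$. Both its zeros are therefore real.

If $B\cdot d\ne0$, then $G$ is quartic with leading coefficient
\[
-(B\cdot d)^2\big(u^2(ad_1^2+b|d'|^2)+(1-r)(B\cdot d)^2\big)<0 .
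\]
The line meets the two planes $z^2=3/4$ at points $\zeta_-<0<\zeta_+$, and $G(\zeta_\pm)>0$ by Lemma \ref{l3}. Hence $G$ has a zero in $(-\infty,\zeta_-)$, a zero in $(\zeta_+,\infty)$ and, counting multiplicities, two zeros in $(\zeta_-,\zeta_+)$. This proves that $D(k)\ne0$.

The inequality $M_A\ge\sqrt3R$ means that $\eps\le1/3$, and it implies \eqref{hyp} by Lemma \ref{l1}(iii). To obtain \eqref{cases}, note that $R<R_\infty$ and
\[
\eps\le\frac{R\mu}K=\frac{(\gamma+1)R_\infty\,h(1-h)}{2K}\le\frac{(\gamma+1)^2}{8(\gamma-1)K}.\qedhere
\]
\end{proof}

For $\gamma=5/3$ the conditions \eqref{cases} are $M_A\ge4\sqrt3\approx6.93$ and $\beta\ge24/5$.

\section{Uniform stability}\label{s5}

Let $q<1$. For real $k$, let $\Omega(k)$ be the largest eigenvalue of $\sum_jk_j\A_j$, so that
\[
2\Omega^2=(1+q)|k|^2+\sqrt{(1+q)^2|k|^4-4|k|^2z^2}.
\]
The function $\Omega$ is convex, homogeneous of degree one, and analytic for $k\ne0$. On the surface \eqref{disp},
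\begin{equation}\label{perp}
k_\perp\cdot k_\perp=\frac{(1-z^2)(q-z^2)}{q\,\Pi}.
\end{equation}
Hence its real points with $z^2\ne1$ lie either on the fast sheet $\{\Omega=1\}$, where $z^2\le q$, or on the slow sheet, where $z^2>1$. For real $k$ put
\[
W(k)=1+\frac{n_1}u+\frac{z(z+\alpha)}q|\eta|^2 .
\]
The gradient of $k\cdot n$ is $2n+2z|\eta|^2B/q$. Consequently, on the fast sheet,
\[
W=\big(1+z^2|\eta|^2/q\big)\big(1+\partial_{k_1}\Omega/u\big).
\]
We define
\[
\Sigma=\{k\in\mathbb R^3:\ \Omega(k)=1,\ W(k)\le0\}.
\]
This is the set of fast waves whose group velocity allows them to keep up with the shock. Geometrically, it is the part of the fast sheet that is visible from the exterior point $P_1$.

\begin{proposition}\label{p2}
Suppose that \eqref{hyp} holds, $\alpha\le1/2$ and $B_2\le u$. If $D>0$ on $\Sigma$, the shock is uniformly stable. Otherwise it is neutrally stable.
\end{proposition}

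\begin{proof}
By Lemma \ref{l1}, $q\le1/2$.

Let $D>0$ on $\Sigma$, and let $k\in\overline{\D_+}$. Take a sequence in $\D_+$ tending to $k$, with $|s|+|\omega|=1$, along which $s$, $\omega$, $\lambda$ and $\vartheta$ converge. The limit of $S$ is not zero. If $\Real\lambda>0$ in the limit, then $k\in\D$, and $D(k)\ne0$ by Theorem \ref{t1}.

Otherwise $\Real\lambda=\Real s=0$, and $k$ is real. Then $\eta_\pm=(1\pm z)\eta/q$ and $|k|^2=1-(1-z^2)|\eta|^2/q$. The limit of \eqref{flux} becomes
\[
1+z^2|\eta|^2/q+\vartheta\big(n_1/u+\alpha z|\eta|^2/q\big)=0,\qquad 0\le\vartheta\le1,
\]
which implies $W(k)\le0$.

Suppose that $k$ is on the slow sheet. The vectors $k_\perp$ and $n_\perp=n-zB/q$ are collinear, and $k_\perp\cdot n_\perp=1-z^2/q\le-1$. Hence $|\eta|=|k_\perp|+|n_\perp|\ge2$. Also $|n_1|\le B_1|z|/q+B_2|\eta|/\sqrt q$. Therefore
\[
qW\ge|z|(|z|-\alpha)|\eta|^2-\alpha|z|-\sqrt q\,|\eta|\ge\tfrac12|z|\big(|\eta|^2-1-\sqrt2\,|\eta|\big)>0,
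\]
a contradiction. So $k\in\Sigma$ and $D(k)>0$. Lemma \ref{l2} gives uniform stability.

For the converse, let $\Sigma^\circ=\Sigma\cap\{W<0\}$. It consists of the points at which rays from $P_1$ enter the interior of the convex body $\{\Omega\le1\}$, so it is connected. The polynomial $\Pi\,k\cdot k-1$ does not vanish identically on any real line. Hence the fast sheet contains no segment, and $\Sigma$ is the closure of $\Sigma^\circ$.

For $k\in\Sigma^\circ$ and small $\epsilon>0$, put
\[
\lambda=-i(k_1+i\epsilon),\qquad \omega=-k',\qquad s=i\,\Omega(k+i\epsilon e_1)-u\lambda .
\]
These numbers satisfy \eqref{disp0}, with $\Real\lambda=\epsilon$ and $\Real s=-\epsilon(\partial_{k_1}\Omega+u)+O(\epsilon^2)>0$. Letting $\epsilon\to0$, we conclude that $\Sigma\subset\overline{\D_+}$.

The point $-e_1/c_f^+$ belongs to $\Sigma^\circ$ and equals $P_\vartheta$ with $\vartheta=u/c_f^+<1$. By \eqref{seg}, $D>0$ there. Thus, if $D$ is not positive on $\Sigma$, it has a zero on $\Sigma$. By Lemma \ref{l2} and Theorem \ref{t1}, the shock is then neutrally stable.
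\end{proof}

The sign of $D$ on $\Sigma$ is controlled by the next lemma, which is proved in Appendix \ref{appC}. Let $\phi\in[0,\pi/2]$ be the angle between $H^-$ and the normal, so that $\alpha^2=\chi\cos^2\phi$ and $a^2T=\chi\sin^2\phi$. Put
\[
Q(\phi)=A\sin^2\phi+\sqrt{R_\infty}\,\sin\phi\cos\phi .
\]
The maximum of $Q$ is $K_*$.

\begin{lemma}\label{l4}
{\rm(i)} If $\eps\le1/6$, then on $\Sigma$
\begin{equation}\label{low}
\frac{2D}{(\gamma+1)u^4}\ge\varpi-\Big(h^2A+\frac{12}5\eps R\Big)T-(1+19\eps)\,\alpha\sqrt{RT}-4\eps\alpha^2 .
\end{equation}
{\rm(ii)} Let $K$ and $\phi$ be fixed and $\chi\to0$. Then there is a point of $\Sigma$ at which
\begin{equation}\label{asym}
\frac{2D}{(\gamma+1)u^4}=\chi\big(K-Q(\phi)\big)+O(\chi^2).
\end{equation}
\end{lemma}

\begin{theorem}\label{t2}
Let $1<\gamma\le5/3$. Fix the state ahead of the shock and the shock normal. Then there are fast shocks with arbitrarily large $M_A$. All fast shocks with sufficiently large $M_A$ are uniformly stable if $K>Q(\phi)$, and neutrally stable if $K<Q(\phi)$.
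\end{theorem}

\begin{proof}
Up to the symmetries used in Section \ref{s2}, the data are determined by $K$ and $\phi$. Given a small $\chi>0$, define $\alpha$ and $T$ as above. Define $\delta$ by the equation $\varpi=K\chi$, which is linear in $\delta$, and define $u$ by \eqref{H1}. Then \eqref{up} gives a solution of the jump conditions.

As $\chi\to0$, we have $R\to R_\infty$ and $u^2\to\Gamma/(2\gamma)$. The Lax conditions hold for small $\chi$, since $\alpha<1$, $u<1\le c_f^+$ and
\[
\rho^-(u^-)^2=Ru^2>(K+1)\chi u^2=\gamma p^-+|H^-|^2 .
\]
This proves the first assertion.

For every fast shock $\chi\le R_\infty/M_A^2$. So Proposition \ref{p2} and Lemma \ref{l4} apply when $M_A$ is large. The right-hand side of \eqref{low} is at least $\chi(K-Q(\phi))+O(\chi^2)$, and the theorem follows from \eqref{low} and \eqref{asym}.
\end{proof}

We now show that the strongest shocks are the first to lose uniform stability.

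\begin{theorem}\label{t3}
Let $1<\gamma\le5/3$, and let a constant state with $H^-\ne0$ be given. All planar fast shocks entering this state, of every strength and with every direction of the normal, are uniformly stable with respect to three-dimensional perturbations if and only if
\begin{equation}\label{thr}
\frac{\gamma p^-}{|H^-|^2}\ge K_*,
\end{equation}
with $K_*$ given by \eqref{const}. For $\gamma=5/3$ this condition is $\beta\ge\frac3{10}(17+\sqrt{305})$.
\end{theorem}

\begin{proof}
If $K<K_*$, choose $\phi$ with $Q(\phi)>K$ and apply Theorem \ref{t2}.

Let $K\ge K_*$. For $1<\gamma\le5/3$ we have
\[
K_*>A\ge\tfrac{17}2,\qquad R_\infty\le\tfrac8{17}A,\qquad R_\infty^2\le2A,\qquad \mu\le\tfrac43(1-h).
\]
Since $K_*\chi\le\varpi\le\mu$, it follows that
\[
\eps\le\tfrac12h\mu\le\tfrac16,\qquad B_2^2/u^2=b\psi\le R\eps\le2h^2\mu<1 .
\]
Thus Proposition \ref{p2} and Lemma \ref{l4}(i) apply. It remains to show that the right-hand side of \eqref{low} is positive.

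We have $\varpi\ge K_*(\alpha^2+T-2\alpha^2T)\ge K_*(\alpha^2+T)-2\mu T$. So it suffices to prove that the quadratic form
\begin{equation}\label{form}
c_1T-(1+19\eps)\sqrt R\,\alpha\sqrt T+(K_*-4\eps)\alpha^2,\qquad c_1=K_*-h^2A-2\mu-\tfrac{12}5\eps R,
\end{equation}
in $(\sqrt T,\alpha)$ is positive definite.

Using $1-h^2\ge\frac34(1+h)\mu$, $2\mu\le\frac14A\mu$ and $\frac{12}5\eps R\le\frac35hA\mu$, we find that $c_1\ge K_*-A+\frac12A\mu$. Moreover, $4K_*(K_*-A)=R_\infty$, so $K_*-A\le\frac2{17}\le\frac A{72}$. Hence $c_1\ge(K_*-A)(1+36\mu)$, and
\[
4c_1(K_*-4\eps)\ge R_\infty(1+36\mu)\big(1-\tfrac12\eps\big)\ge R_\infty(1+32\mu).
\]
On the other hand, $h^3\mu\le\frac43h^3(1-h)\le\frac9{64}$, and so
\[
R(1+19\eps)^2\le R_\infty\big(1+19\mu+\tfrac{361}4h^3\mu^2\big)<R_\infty(1+32\mu).
\]
Therefore \eqref{form} is positive definite.
\end{proof}

For a noncharacteristic Lax shock of \eqref{mhd} with $0<|H^\pm|^2\ne\gamma p^\pm$, the uniform Lopatinski condition implies linearized and nonlinear stability \cite[Corollary 4.4]{Kwon}. That result is based on \cite{MZ}. Under \eqref{thr} we have $0<|H^\pm|^2<\gamma p^\pm$, because $K>1$ and $q\le1/5$. This gives the following consequence.

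\begin{corollary}
Let $1<\gamma\le5/3$. A fast shock front of any strength is structurally stable, in the sense of \cite{M2,MZ,Kwon}, if the upstream state satisfies $H^-\ne0$ and \eqref{thr} at each point of the initial front.
\end{corollary}

\begin{remark}
In Theorem \ref{t2}, uniform stability is lost through waves whose wave vector lies in the plane of the normal and the field. For a perpendicular shock and wave vectors orthogonal to the field, the term $k_2n_2$ in \eqref{D} is absent. The expansion \eqref{asym} then holds with $A$ replaced by $(\gamma^2-2\gamma-1)/(\gamma-1)^2$. This coefficient changes sign at $\gamma=1+\sqrt2$, which is the threshold for spontaneous emission found in \cite{CR}.
\end{remark}

\appendix

\section{Proof of Proposition \ref{p1}}\label{appA}

Introduce the relative fluxes
\[
\mathcal F_j=F_j(\U^-)-F_j(\U^+)-F_j'(\U^+)(\U^--\U^+).
\]
Since $[F_1]+u[\U]=0$ and $[H_1]=0$, we can write
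\[
\Delta=S\,l\cdot\Big([\U]-\sum_{j=1}^3k_j\big([F_j]+E[H_j]\big)\Big).
\]
Now $l=l\sum_jk_j\A_j$, so the terms containing $E$ cancel, and
\begin{equation}\label{rel}
\Delta=S\,l\cdot\sum_{j=1}^3k_j\mathcal F_j .
\end{equation}

We compute the components of $\sum_jk_j\mathcal F_j$. Put $w=v^-=\delta V$ and $J=H^--B=-\delta\tau e_2$. From \eqref{up},
\begin{equation}\label{par}
H^--rB=r\alpha w .
\end{equation}
The mass component is zero. The induction component is
\[
(w\cdot k)(H^--rB)-\big((H^--rB)\cdot k\big)w,
\]
which vanishes by \eqref{par}. The momentum component is
\[
r(w\cdot k)w-(J\cdot k)J+\tfrac12\big(|J|^2-\Gamma(r|w|^2+|J|^2)\big)k .
\]
The energy component is $\mathcal Q\cdot k$, where
\begin{align*}
\mathcal Q&=\Big(\frac r2|w|^2+\frac{\gamma p^--r}\Gamma+|H^-|^2-rq\Big)w-(w\cdot H^-)H^-+r(w\cdot B)B\\
&=r\Big(\frac12|w|^2+\frac{R\gamma p^--1}\Gamma+J\cdot B\Big)w-r(J\cdot w)B .
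\end{align*}
The second equality uses \eqref{par}. By \eqref{up} and \eqref{H1}, the large bracket in the second line equals $-\delta u^2$. Hence $\mathcal Q=-r\delta^2(u^2V+\alpha\tau^2B)$.

In \eqref{l}, $\dot v$ is the momentum component of $\dot\U$, and $\dot p=\Gamma(\dot{\mathcal E}-B\cdot\dot H)$. Inserting the components above into \eqref{rel} and using $k\cdot n=1$, we obtain \eqref{D}.

To prove \eqref{DPhi}, put $y=uk_1$ and $\tilde y=un_1$. Then $b\tau k_2=z-\alpha y$ and $b\tau n_2=z-\alpha\tilde y$. Therefore
\begin{align*}
(V\cdot k)(V\cdot n)-R\tau^2k_2n_2&=(Ry\tilde y-z^2)/b,\\
u^2\,V\cdot k+\alpha\tau^2z&=u^2\big(Ry-\alpha(1-\psi)z\big)/b .
\end{align*}
It follows that
\[
rbD=y\tilde y-rz^2-\Gamma u^2\big(y-r\alpha(1-\psi)z\big)+C_0,
\]
where $C_0=\frac12u^2\big(\psi(1-\Gamma-\Gamma r\alpha^2)-\Gamma rb\big)$. Since $b-a=\delta$ and $k\cdot n=1$, this gives $\delta\,rbD=bu^2+\delta C_0-\Phi(k)$.

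Finally, evaluating \eqref{Phi} at $P_1$ gives $\Phi(P_1)=rb+B_2^2-\Gamma\delta u^2\ell_0$, with $\ell_0=1-r\alpha^2(1-\psi)$. Hence
\[
\frac R{bu^2}\big(bu^2+\delta C_0-\Phi(P_1)\big)=(1-\psi)R_1+\tfrac12R\delta T-u^{-2},
\]
which is zero by \eqref{H1}.\qed

\section{Proof of Lemma \ref{l3}}\label{appB}

Put
\[
\sigma=\alpha^2+a\psi\in(0,1],\qquad M=\kappa m=\frac{\delta u^2}{rb},\qquad g=\Gamma M\ell_0 .
\]
We have $\frac12\le a\le rb\le\ell_0\le1$, and so $\Gamma\delta u^2\le g$. By Lemma \ref{l1}(ii),
\begin{equation}\label{M}
M\le\kappa\big(1+\Theta-\tfrac12\kappa\Theta\big)\le1+\tfrac12\kappa\Theta\le\tfrac54,\qquad g\le\tfrac23M .
\end{equation}
By \eqref{PhiP}, $\Phi(P_1)=rb(1+\Theta-g)$, which is positive.

\emph{Minimizing over the plane.} Let $k$ be real with $z^2=3/4$, and put $y=uk_1$ and $\nu=\Pi/(1-z^2)\ge1$. From \eqref{n} and \eqref{Phi},
\[
\Phi=\nu\big(ay^2+bu^2|k'|^2\big)+Ly-\frac{bu^2z^2}{1-z^2}+(1-r)z^2-\Gamma\delta u^2r\alpha(1-\psi)z,
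\]
where $L=\delta u^2\big(\Gamma+\alpha z/(1-z^2)\big)$. We have $\alpha y+B_2k_2=z$ and $B_2^2=u^2b\psi$. Completing the square under this constraint gives
\[
\sigma\big(\nu(ay^2+bu^2|k'|^2)+Ly\big)\ge\nu az^2+L\alpha z-\frac{\psi L^2}{4\nu}.
\]
Now use $aq+\delta u^2\alpha^2=bu^2\sigma$ and $a+(1-r)\sigma=rb(1+\kappa a\psi)$. We get
\[
\sigma\Phi\ge rb(1+\kappa a\psi)z^2+\Gamma\delta u^2\alpha z\Big(\ell_1-\frac{\kappa B_2^2}{2\Pi}\Big)-\frac{\psi\delta^2u^4}4\Big(\frac{\Gamma^2}\nu+\frac{3\alpha^2}\Pi\Big),
\]
where $\ell_1=1-r(1-\psi)\sigma\in[0,\ell_0]$. Since $\Pi=\frac14+q$, the bracket containing $\ell_1$ lies in $[-\frac12,\ell_0]$. Its modulus is therefore at most $\ell_0$.

\emph{Comparing with $\Phi(P_1)$.} By \eqref{H2}, $1+\Theta\le m+\frac12(g+\kappa\Theta)$. Hence
\[
\sigma(1+\Theta)\le\alpha^2+\Theta+\tfrac12a\psi(g+\kappa\Theta).
\]
Combining the last two estimates, we obtain
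\begin{equation}\label{five}
\begin{split}
\frac{\sigma(\Phi-\Phi(P_1))}{rb}\ge{}&\Big(\frac34-\alpha^2-\Theta\Big)-g\alpha(|z|-\alpha)+\kappa a\psi\Big(\frac34-\frac\Theta2\Big)\\
&+\frac\psi4\big(2ag-rb\,\Gamma^2M^2\big)-\frac{3\kappa M\alpha^2B_2^2}{4\Pi}.
\end{split}
\end{equation}
We estimate the five terms on the right in order.
\begin{itemize}
\item The first is at least $\frac14$, by \eqref{hyp}.
\item The second is at least $-\frac3{16}g\ge-\frac18-\frac1{16}\kappa\Theta$, by \eqref{M}.
\item The third is at least $\frac16\kappa\Theta$, since $\psi=\Theta/m\ge\frac23\Theta$.
\item The fourth is nonnegative, since $rb\,\Gamma^2M^2\le g\,\Gamma M\le g$.
\item For the fifth, note that $M\alpha^2\le(1+\frac12\Theta)(\frac12-\Theta)\le\frac12-\frac34\Theta$ and $B_2^2/\Pi\le4\Theta/(1+4\Theta)$. Its modulus is thus at most $3\Theta(\frac12-\frac34\Theta)/(1+4\Theta)$. This is less than $\frac18$, because $18\Theta^2-8\Theta+1>0$.
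\end{itemize}
The right-hand side of \eqref{five} is therefore positive.\qed

\section{Proof of Lemma \ref{l4}}\label{appC}

Let $\eps\le1/6$ and $k\in\Sigma$, and put $m_\infty=(\gamma+1)/(2\gamma)$. By Lemma \ref{l1},
\begin{gather*}
\alpha^2\le\eps,\qquad RT\le\eps,\qquad B_2^2\le\Theta\le\tfrac65\eps,\qquad q\le\tfrac65\eps,\\
\tfrac45\le m_\infty\le m\le\tfrac65,\qquad u^2\ge m_\infty/R_\infty=1-m_\infty .
\end{gather*}
We measure errors by
\[
\xi=\alpha R\tau=\alpha\sqrt{mRT},\qquad \varrho=\xi+\tfrac14\alpha^2 .
\]
Note that $\alpha B_2=rb\,\xi\le\xi$. Since $2a\alpha\sqrt T\le\chi$ and $a\ge\frac56$, we have $\xi\le\frac23\eps$ and $\varrho\le\eps$. On the fast sheet, $\Pi\ge1$ and $|k|\le1$.

\emph{Step 1: the position of $k$.} Put $w_1=-k_1/u$ and $w_2=-n_1/u$. By \eqref{perp},
\[
\frac{|\eta|^2}q=\frac{q-z^2}{(1-z^2)\Pi}\le q .
\]
Hence $W\le0$ implies
\begin{equation}\label{w2}
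w_2\ge1-\tfrac14\alpha^2q\ge1-\tfrac65\eps\varrho .
\end{equation}
The definition of $n$ gives
\begin{equation}\label{w12}
w_1=w_2-\frac{w_2B_2^2+\alpha B_2k_2}\Lambda,\qquad \Lambda=1+B_2^2-z^2\in[1-B_1^2,\,1+B_2^2].
\end{equation}
Here $\Lambda^{-1}\le\frac54$ and $|\Lambda^{-1}-1|\le\frac32\eps$. Also $B_2^2(\Lambda^{-1}-1)\le\frac54B_1^2B_2^2\le\frac32\xi^2\le\eps\xi$. Therefore
\begin{equation}\label{w1}
w_1\ge1-B_2^2-\alpha B_2k_2-\tfrac52\eps\varrho\ge1-\tfrac52\eps .
\end{equation}
It follows that $k_2^2\le1-u^2w_1^2\le m_\infty+5\eps(1-m_\infty)$, and so
\begin{equation}\label{k2}
|k_2|\le(1+\eps)\sqrt{m_\infty}.
\end{equation}

\emph{Step 2: the terms depending on $k$.} Put $f=\xi k_2/m$. Then
\[
-\frac{V\cdot k}{u^2}=w_1+f,\qquad -\frac{V\cdot n}{u^2}=w_2+f+\frac{\alpha^2}b(w_2-w_1).
\]
By \eqref{w12}, the last term is at least $-\frac32\eps\xi$. Thus $-V\cdot k/u^2\ge1-x_1$ and $\Gamma-V\cdot n/u^2\ge\gamma-x_2$, where
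\[
x_1=B_2^2+\Big(rb-\frac1m\Big)\xi k_2+\tfrac52\eps\varrho,\qquad x_2=-f+\tfrac32\eps\varrho .
\]
Since $|rb-1/m|\le\frac5{12}$, we have $|x_1|\le2\eps$ and $|x_2|\le\frac32\varrho$.

Next, $k_3n_3\ge0$, so \eqref{disp} gives $k_2n_2\le1-u^2w_1w_2$. Formula \eqref{D} now yields
\begin{equation}\label{Dlow}
\frac D{u^4}\ge(1-x_1)(\gamma-x_2)+RT\,w_1w_2-\frac{\Gamma+\gamma RT}{2u^2}-\frac{\Gamma RT}m\Big(\frac{\alpha^2}2+\alpha z\Big).
\end{equation}
The first term satisfies
\[
(1-x_1)(\gamma-x_2)\ge\gamma-\gamma B_2^2+\xi k_2\Big(\frac{\gamma+1}m-\gamma rb\Big)-\tfrac{26}3\eps\varrho .
\]
The function $(\gamma+1)/\sqrt m-\gamma\sqrt m$ is positive and decreasing on $[m_\infty,\frac65]$. At $m_\infty$ it equals $(\gamma+1)/(2\sqrt{m_\infty})$. By \eqref{k2} and $1-rb\le\eps$,
\[
\xi k_2\Big(\frac{\gamma+1}m-\gamma rb\Big)\ge-\frac{\gamma+1}2(1+\eps)\,\alpha\sqrt{RT}-\tfrac53\eps\varrho .
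\]
By \eqref{w2} and \eqref{w1}, $RT\,w_1w_2\ge RT(1-B_2^2)-\frac53\eps\varrho$. Finally, $\alpha z=\alpha B_2k_2-\alpha^2u^2w_1\le\xi$, so the last term in \eqref{Dlow} is at least $-\frac53\eps\varrho$. Altogether,
\begin{equation}\label{DZ}
\frac D{u^4}\ge Z-\frac{\gamma+1}2(1+\eps)\,\alpha\sqrt{RT}-\tfrac{41}3\eps\varrho,
\end{equation}
where
\[
Z=\gamma-\frac\Gamma{2u^2}+RT\Big(1-\frac\gamma{2u^2}\Big)-(\gamma+RT)B_2^2 .
\]

\emph{Step 3: the term $Z$.} By \eqref{H1} and \eqref{pichi},
\begin{gather*}
u^{-2}=R_1-T\big(bR_1-\tfrac12R\delta\big)\le R_1,\qquad \gamma-\tfrac12\Gamma R_1=\tfrac12(\gamma+1)\mu,\\
\mu=\varpi+T\big(a\mu+\tfrac12\delta\big).
\end{gather*}
Hence
\[
\gamma-\frac\Gamma{2u^2}=\frac{\gamma+1}2\varpi-\gamma\alpha^2T+T\Big(\frac{\gamma+1}2\Big(\mu+\frac\delta2\Big)+\frac{\Gamma R}2\Big(R_1-\frac\delta2\Big)\Big).
\]
Moreover, $B_2^2\le mRT$, and $m\le R/R_1+\Theta$ by \eqref{H1}. With $x=\delta/R$, these relations give
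\[
Z\ge\frac{\gamma+1}2\varpi-\gamma\alpha^2T-RT\Big(c+\frac65(\gamma+1)\eps\Big),
\]
where
\[
c=\frac{\gamma\delta}2-1-\frac\gamma2+\frac\gamma{1+\Gamma x/2}+\frac{\gamma(\gamma+1)}4x .
\]
The sum of the last two terms of $c$ increases with $x$, and $x<2/(\gamma+1)$. So $c\le\frac12(\gamma R-1)$, and
\[
Rc\le\tfrac12h^2R_\infty(\gamma R_\infty-1)=\tfrac12(\gamma+1)h^2A .
\]
Also $\gamma\alpha^2T=\gamma\xi^2/(mR)\le2\eps\varrho$. Inserting these bounds into \eqref{DZ}, we obtain a total error of at most
\[
16\eps\varrho\le18\eps\,\alpha\sqrt{RT}+4\eps\alpha^2 .
\]
Division by $(\gamma+1)/2\ge1$ gives \eqref{low}.

\emph{Step 4: proof of {\rm(ii)}.} The function $W$ is negative at $-e_1/c_f^+$ and positive at $e_1/c_f^+$. Hence it vanishes at some point of the fast sheet with $k_3=0$ and $k_2<0$.

As $\chi\to0$, the quantities $\eps$, $\varrho$, $q$, $\mu$, $R_\infty-R$ and $m-m_\infty$ are all $O(\chi)$. At the chosen point, $W=0$ gives $w_2=1+O(\chi^2)$. Then \eqref{w12} and \eqref{disp} give
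\begin{gather*}
w_1=1-B_2^2-\alpha B_2k_2+O(\chi^2),\qquad k_2=-\sqrt{m_\infty}+O(\chi),\\
k_2n_2=1-u^2w_1w_2 .
\end{gather*}
Also $B_2^2=mRT+O(\chi^2)$ and $Rc=\frac12(\gamma+1)A+O(\chi)$. Thus the estimates of $D/u^4$ and $Z$ in Steps 2 and 3 are equalities up to $O(\chi^2)$. We obtain
\[
\frac{2D}{(\gamma+1)u^4}=\varpi-AT-\alpha\sqrt{R_\infty T}+O(\chi^2),
\]
which is \eqref{asym}.\qed

\begin{thebibliography}{99}

\bibitem{BT94} A. Blokhin, Y. Trakhinin, Investigation of the well-posedness of the mixed problem on the stability of fast shock waves in magnetohydrodynamics, \emph{Le Matematiche} 49 (1994).

\bibitem{BTejm} A. Blokhin, Y. Trakhinin, Stability of fast parallel MHD shock waves in polytropic gas, \emph{Eur. J. Mech. B/Fluids} 18 (1999), 197--211.

\bibitem{BThand} A. Blokhin, Y. Trakhinin, Stability of strong discontinuities in fluids and MHD, in: \emph{Handbook of Mathematical Fluid Dynamics}, Vol. 1, North-Holland, 2002, 545--652.

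\bibitem{CR} A. Calvo-Rivera, C. Huete, F. Garc\'ia-Rubio, A. L. Velikovich, R. Betti, P. Tzeferacos, Stability of perpendicular magnetohydrodynamic shocks in materials with ideal and nonideal equations of state, \emph{Phys. Rev. E} 108 (2023), 035203.

\bibitem{Daf} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.

\bibitem{GK} C. S. Gardner, M. D. Kruskal, Stability of plane magnetohydrodynamic shocks, \emph{Phys. Fluids} 7 (1964), 700--706.

\bibitem{God} S. K. Godunov, Symmetric form of the equations of magnetohydrodynamics (in Russian), \emph{Chisl. Metody Mekh. Sploshnoi Sredy} 3 (1972), 26--34.

\bibitem{Hersh} R. Hersh, Mixed problems in several variables, \emph{J. Math. Mech.} 12 (1963), 317--334.

\bibitem{Kreiss} H.-O. Kreiss, Initial boundary value problems for hyperbolic systems, \emph{Comm. Pure Appl. Math.} 23 (1970), 277--298.

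\bibitem{Kwon} B. Kwon, Structural conditions for full MHD equations, \emph{Quart. Appl. Math.} 67 (2009), 593--600; arXiv:0710.4174.

\bibitem{LL} L. D. Landau, E. M. Lifshitz, \emph{Electrodynamics of Continuous Media}, 2nd ed., Pergamon, 1984.

\bibitem{LD} M. Lessen, N. V. Deshpande, Stability of magnetohydrodynamic shock waves, \emph{J. Plasma Phys.} 1 (1967), 463--472.

\bibitem{LP} A. A. Lubchich, M. I. Pudovkin, On the spontaneous emission of waves by a fast shock wave in an oblique magnetic field (in Russian), \emph{Zh. Tekh. Fiz.} 73 (2003), no. 6.

\bibitem{M1} A. Majda, The stability of multi-dimensional shock fronts, \emph{Mem. Amer. Math. Soc.} 41 (1983), no. 275.

\bibitem{M2} A. Majda, The existence of multi-dimensional shock fronts, \emph{Mem. Amer. Math. Soc.} 43 (1983), no. 281.

\bibitem{Met90} G. M\'etivier, Stability of multidimensional weak shocks, \emph{Comm. Partial Differential Equations} 15 (1990), 983--1028.

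\bibitem{MZ} G. M\'etivier, K. Zumbrun, Hyperbolic boundary value problems for symmetric systems with variable multiplicities, \emph{J. Differential Equations} 211 (2005), 61--134.

\bibitem{Pim} S. F. Pimenov, On the spontaneous emission of waves by a fast shock wave in a longitudinal magnetic field, \emph{Sov. Phys. JETP} 56 (1982), 57.

\bibitem{Tcmp} Y. Trakhinin, A complete 2D stability analysis of fast MHD shocks in an ideal gas, \emph{Comm. Math. Phys.} 236 (2003), 65--92.

\end{thebibliography}

\end{document}
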